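\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\sectionfont{\normalsize\centering}
\subsectionfont{\footnotesize\centering}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\VF}{\mathcal{V}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\begin{center}
\textbf{\textsf{Surface helicity and the Seifert form}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
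Answering two questions of Cantarella and Parsley, Gerner [arXiv:2408.00492] proved that helicity on a closed surface in $\R^3$ is non-trivial exactly when the genus is positive, and that it equals the average asymptotic linking number of the field lines. We give one short proof of both theorems under their original hypotheses. Pushing a divergence-free field off the surface shows that its helicity is the Seifert form evaluated on its homology class. The first theorem then follows from a parity argument, and the second from Birkhoff's theorem, which also gives convergence almost everywhere. No Hodge theory, elliptic regularity or jump relation is needed.}

\section{Introduction}
The helicity of a divergence-free field on a domain of $\R^3$ is obtained by inserting the field, in place of two closed curves, into Gauss' linking integral. It is a conserved quantity of ideal fluids and plasmas, and it measures how field lines link on average. This interpretation is due to Moffatt \cite{M69} for filaments, and to Arnold \cite{A86} and Vogel \cite{V03} for general fields.

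Cantarella and Parsley \cite[Section 6.1]{CP10} proposed an analogue for submanifolds. For a surface $\Sigma\subset\R^3$ they conjectured that it is non-trivial whenever the first homology is, and they expected it to measure linking. Gerner \cite{G24} identified their invariant with the integral
\[
\Hel(v)=\frac1{4\pi}\int_{\Sigma\times\Sigma}\bigl(v(x)\times v(y)\bigr)\cdot\frac{x-y}{|x-y|^3}\,d\sigma(x)\,d\sigma(y),
\]
which we take as the definition, and settled both questions \cite[Theorems 2.5 and 2.6]{G24}. His proof of non-triviality uses the harmonic Neumann fields of the enclosed domain and their boundary regularity, the Hodge decomposition on $\Sigma$, the jump relation for the double layer potential, and regularity theory for the Dirichlet problem. His proof of the linking interpretation is separate. It combines a two-parameter ergodic theorem with estimates of the singular Gauss integrals over the arcs that close up the field lines. These are the only earlier proofs we know.\footnote{Gerner's article \emph{Properties of surface helicity and its optimisation}, cited in \cite{G25}, was not available to us. All comparisons and theorem numbers refer to \cite{G24}.}

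Our aim is to derive both theorems from the identity
\[
\Hel(v)=V([v],[v]),
\]
where $[v]\in H_1(\Sigma;\R)$ is the homology class of $v$ and $V$ is the Seifert form. To prove it, we push one of the two copies of $v$ off the surface. The integral is then no longer singular, and Amp\`ere's law turns it into a finite sum of linking numbers. Since $v(x)\times v(y)$ vanishes at $x=y$, dominated convergence shows that nothing is lost when the copy returns to the surface.

The ingredients have well-known sources. The form $V$ is Seifert's \cite{S35}. The class $[v]$, and its description as an average over long field lines, is Schwartzman's \cite{S57}. Comparing a singular Gauss integral with that of a push-off goes back to C\u{a}lug\u{a}reanu's work on curves \cite{C59}. A cohomological approach to helicity, by way of configuration spaces, is the subject of \cite{CP10}. The cancellation at $x=y$ appears there, and in \cite{G24}, where it is used to show integrability. From \cite{G24} we also take the method of closing field lines, credited there to Boscain and Sigalotti, and our bound \eqref{Ekernel} extends the kernel bound of \cite[Appendix A]{G24} to the push-off. What we add is the identity above and its use in proving the two theorems. No result of \cite{CP10} or \cite{G24} is assumed.

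\medskip
\noindent\textbf{Outline of the paper:} The identity is stated in Section \ref{SS21} and the two theorems in Section \ref{SS22}. In Section \ref{SS23} we recover Gerner's winding formula for tori as a special case. Section \ref{S3} contains all proofs.

\section{Main results}
\textbf{Notation:} Throughout, $\Sigma\subset\R^3$ is a closed, connected $C^{1,1}$-surface of genus $g$. It bounds the bounded domain $\Omega$ and has outward unit normal $\N$ and area element $d\sigma$. We write $L^2\VF(\Sigma)$ and $C^{0,1}\VF(\Sigma)$ for the square integrable and the Lipschitz tangent fields. A subscript $0$ singles out the divergence-free ones, that is, those with $\int_\Sigma v\cdot\nabla_\Sigma h\,d\sigma=0$ for all $h\in C^1(\Sigma)$. We call a continuous map $F:\Sigma\to\R^3$ \emph{closed} if its tangential part is locally the surface gradient of a $C^1$-function. The line integral $\int_cF$ over a loop $c$ in $\Sigma$ then depends only on the homology class $[c]$, and extends linearly to $H_1(\Sigma;\R)$. We put $K(z):=z/(4\pi|z|^3)$.

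Fix a $C^1$-map $X:\Sigma\to\R^3$ with $X\cdot\N>0$, for instance a mollification of $\N$. If $\Sigma$ is of class $C^2$, take $X=\N$. Set
\[
\Psi_s(x):=x+sX(x).
\]
By compactness and the inverse function theorem there is $\tau>0$ such that $(x,s)\mapsto\Psi_s(x)$ is a $C^1$-diffeomorphism from $\Sigma\times(-2\tau,2\tau)$ onto an open neighbourhood $U$ of $\Sigma$. We call $s$ the \emph{height} of $\Psi_s(x)$, and we identify the homology of $U$ with that of $\Sigma$.

\subsection{A homological formula for surface helicity}\label{SS21}
\begin{defn}[Helicity and cross-helicity]
For $v,w\in L^2\VF(\Sigma)$ let
\[
\Hel_c(v,w):=\int_{\Sigma\times\Sigma}\bigl(v(x)\times w(y)\bigr)\cdot K(x-y)\,d\sigma(x)\,d\sigma(y),\qquad\Hel(v):=\Hel_c(v,v).
\]
\end{defn}
The integral converges absolutely, see Step 3 in Section \ref{SS31}, and defines a symmetric bilinear form.

\begin{defn}[Seifert form]
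For loops $a,b$ in $\Sigma$ let $V(a,b):=\lk(\Psi_s\circ a,b)$, where $0<s\le\tau$. This integer depends only on $[a]$ and $[b]$, and $V$ extends to a bilinear form on $H_1(\Sigma;\R)$.
\end{defn}

\begin{defn}[Homology class of a field]
For $v\in L^2\VF_0(\Sigma)$ let $[v]\in H_1(\Sigma;\R)$ be the class with
\begin{equation}\label{Eclass}
\int_\Sigma v\cdot F\,d\sigma=\int_{[v]}F\qquad\text{for every closed }F.
\end{equation}
\end{defn}
Existence and uniqueness of this class are checked in Lemma \ref{Lclass}.

\begin{thm}[Helicity is the Seifert form]\label{Tformula}
Every $v\in L^2\VF_0(\Sigma)$ satisfies $\Hel(v)=V([v],[v])$. Equivalently, by polarisation,
\begin{equation}\label{Epolar}
2\Hel_c(v,w)=V([v],[w])+V([w],[v])\qquad\text{for all }v,w\in L^2\VF_0(\Sigma).
\end{equation}
\end{thm}

\subsection{Non-triviality and linking of field lines}\label{SS22}
The first consequence is \cite[Theorem 2.5]{G24}.

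\begin{thm}[Non-triviality]\label{Tnontrivial}
A field $v\in L^2\VF_0(\Sigma)$ with $\Hel(v)\ne0$ exists if and only if $g\ge1$. Moreover, if $v\in L^2\VF_0(\Sigma)$ has the form $\nabla_\Sigma f\times\N$ with $f\in H^1(\Sigma)$, then $\Hel_c(v,w)=0$ for all $w\in L^2\VF_0(\Sigma)$.
\end{thm}

For the second, let $v\in C^{0,1}\VF_0(\Sigma)$ and let $\gamma_x$ be the field line of $v$ with $\gamma_x(0)=x$. For $T>0$ define a loop $\sigma^{\pm\tau}_{x,T}$ as follows. Run through $\gamma_x|_{[0,T]}$, and stop if this path is closed. Otherwise continue along the segment from $\gamma_x(T)$ to $\Psi_{\pm\tau}(\gamma_x(T))$, then along an arc in $\Psi_{\pm\tau}(\Sigma)$ to $\Psi_{\pm\tau}(x)$, and finally along the segment back to $x$. Any arcs of uniformly bounded length may be used, for example shortest ones. As is implicit in \cite{G24}, they are taken to depend measurably on $x$, so that the integrals below make sense.

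\begin{thm}[Helicity as average asymptotic linking]\label{Tlinking}
Let $v\in C^{0,1}\VF_0(\Sigma)$. For all $T,S>0$ the formula
\[
\lambda_{T,S}(x,y):=\frac{\lk\bigl(\sigma^{\tau}_{x,T},\sigma^{-\tau}_{y,S}\bigr)}{TS}
\]
defines an element of $L^\infty(\Sigma\times\Sigma)$. The asymptotic cycle $A(x):=\lim_{T\to\infty}[\sigma^{\pm\tau}_{x,T}]/T\in H_1(\Sigma;\R)$ exists for almost every $x$ and does not depend on the sign. As $T,S\to\infty$,
\[
\lambda_{T,S}(x,y)\longrightarrow\lambda(x,y):=V(A(x),A(y))
\]
almost everywhere and in $L^1(\Sigma\times\Sigma)$, and
\[
\Hel(v)=\int_{\Sigma\times\Sigma}\lambda\,d\sigma\,d\sigma=\lim_{T,S\to\infty}\int_{\Sigma\times\Sigma}\lambda_{T,S}\,d\sigma\,d\sigma.
\]
\end{thm}

\begin{rem}
If $\Sigma$ is of class $C^2$, then $X=\N$ and the loops are those of \cite{G24}. Restricting to sequences $T_n,S_n\to\infty$ gives \cite[Theorem 2.6]{G24}. The convergence almost everywhere, without passing to a subsequence, and the formula for $\lambda$ are additional conclusions.
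\end{rem}

\subsection{Toroidal surfaces}\label{SS23}
Let $\Omega$ be a solid torus. Let $\sigma_p,\sigma_t$ be a poloidal and a toroidal curve: they form a basis of $H_1(\Sigma;\mathbb Z)$, and $\sigma_p$ is contractible in $\overline\Omega$. The coordinates of $A(x)$ in this basis are the asymptotic poloidal and toroidal windings of $\gamma_x$. Denote their mean values over $\Sigma$ by $\overline P(v)$ and $\overline Q(v)$. We write $a\cdot b$ for the intersection number on $\Sigma$, a crossing being counted with the sign of $(\dot a\times\dot b)\cdot\N$.

\begin{cor}[Winding formula]\label{Ctorus}
Let $\varepsilon:=\sigma_p\cdot\sigma_t=\pm1$ and $n:=V(\sigma_t,\sigma_t)\in\mathbb Z$. Every $v\in C^{0,1}\VF_0(\Sigma)$ satisfies
\[
\frac{\Hel(v)}{|\Sigma|^2}=\varepsilon\,\overline P(v)\overline Q(v)+n\,\overline Q(v)^2.
\]
If $\sigma_t$ bounds an oriented surface outside $\Omega$, then $n=0$.
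\end{cor}
In \cite[Theorem 2.14]{G24} the two coefficients are expressed through harmonic fields. Remark \ref{Rcoeff} checks that the expressions agree.

\section{Proofs of main results}\label{S3}
Besides calculus we use the following textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Linking numbers} \cite[Section 5.D]{R76}. For disjoint Lipschitz loops $a,b$ in $\R^3$,
\[
\lk(a,b)=\int_aB_b,\qquad\text{where }B_b(z):=\int\dot b(t)\times K(z-b(t))\,dt.
\]
This is an integer, symmetric in $a$ and $b$, and an additive function of the homology class of $a$ in $\R^3\setminus b$. If a cycle bounds an oriented surface transverse to $b$, its linking number with $b$ is the signed number of points in which $b$ meets that surface.

\item[(F2)] \emph{Topology of surfaces, de Rham's theorem and Poincar\'e duality}, see e.g.\ \cite{BT82} for the last two. The group $H_1(\Sigma;\mathbb Z)$ has a basis of simple closed $C^1$-curves $c_1,\dots,c_{2g}$, where $c_{2k-1}$ and $c_{2k}$ cross once, transversally, and all other pairs are disjoint. There are smooth curl-free fields $\Theta_1,\dots,\Theta_{2g}$ on the open set $U$ with $\int_{c_i}\Theta_j=\delta_{ij}$. Their cup product matrix $\int_\Sigma(\Theta_i\times\Theta_j)\cdot\N\,d\sigma$ is invertible.

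\item[(F3)] \emph{The theorems of Liouville and Birkhoff}, see e.g.\ \cite{CFS82}. The flow of $v\in C^{0,1}\VF_0(\Sigma)$ preserves area. Hence for $\varphi\in L^1(\Sigma)$ the averages $\frac1T\int_0^T\varphi(\gamma_x(t))\,dt$ converge almost everywhere, as $T\to\infty$, to a function with the same integral as $\varphi$.
\end{enumerate}
Theorems \ref{Tformula} and \ref{Tnontrivial} need only (F1) and (F2).

\subsection{Proof of Theorem \ref{Tformula}}\label{SS31}
\begin{lem}\label{Lclass}
For $v\in L^2\VF_0(\Sigma)$, exactly one class satisfies \eqref{Eclass}, namely
\[
[v]=\sum_iv_i[c_i],\qquad v_i:=\int_\Sigma v\cdot\Theta_i\,d\sigma.
\]
\end{lem}
\begin{proof}[Proof of Lemma \ref{Lclass}]
Taking $F=\Theta_i$ gives uniqueness. If $F$ is closed, then $F-\sum_i(\int_{c_i}F)\Theta_i$ is closed and integrates to zero over every loop. Its tangential part is therefore $\nabla_\Sigma h$ for some $h\in C^1(\Sigma)$, and so it is $L^2$-orthogonal to $v$. This is \eqref{Eclass}.
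\end{proof}

\begin{proof}[Proof of Theorem \ref{Tformula}]
For $0\le s\le\tau$ and $v,w\in L^2\VF(\Sigma)$ put
\[
L_s(v,w):=\int_{\Sigma\times\Sigma}\bigl(D\Psi_s(x)v(x)\times w(y)\bigr)\cdot K(\Psi_s(x)-y)\,d\sigma(x)\,d\sigma(y),
\]
so that $L_0=\Hel_c$.

\medskip
\noindent\underline{Step 1:} \emph{If $s>0$ and $v,w\in L^2\VF_0(\Sigma)$, then $L_s(v,w)=V([v],[w])$.}

Since $\operatorname{div}K=0$ away from the origin, every constant vector $e$ satisfies
\[
\curl_z\bigl(e\times K(z-y)\bigr)=(e\cdot\nabla_y)K(z-y)\qquad(z\ne y).
\]
Integrating in $y$ gives Amp\`ere's law in two forms. The field $B_b$ of a loop $b$ is curl-free off $b$. And because $w$ is divergence-free, $B_w(z):=\int_\Sigma w(y)\times K(z-y)\,d\sigma(y)$ is curl-free off $\Sigma$.

Now $L_s(v,w)=\int_\Sigma v\cdot F\,d\sigma$ with $F:=(D\Psi_s)^{\mathrm{tr}}(B_w\circ\Psi_s)$. This field is closed, since $F=\nabla_\Sigma(h\circ\Psi_s)$ for any local potential $h$ of $B_w$. Put $c_i^s:=\Psi_s\circ c_i$. This loop misses $\Sigma$, so $B_{c_i^s}$ is closed on $\Sigma$ too. Applying \eqref{Eclass}, Fubini's theorem, and \eqref{Eclass} again, we find
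\[
L_s(v,w)=\sum_iv_i\int_{c_i^s}B_w=\sum_iv_i\int_\Sigma w\cdot B_{c_i^s}\,d\sigma=\sum_{i,j}v_iw_j\int_{c_j}B_{c_i^s}.
\]
By (F1) the last integral is $\lk(c_i^s,c_j)=V(c_i,c_j)$.

\medskip
\noindent\underline{Step 2:} \emph{If $v\in C^{0,1}\VF(\Sigma)$, divergence-free or not, then $L_s(v,v)\to L_0(v,v)$ as $s\searrow0$.}

Write $r:=|x-y|$, and let $C$ denote constants depending only on $\Sigma$, $X$ and $\tau$. The inverse of $(x,s)\mapsto\Psi_s(x)$ is Lipschitz on compact subsets of $U$, and $y=\Psi_0(y)$. Therefore
\begin{equation}\label{Ecollar}
r+s\le C\,|\Psi_s(x)-y|\qquad(x,y\in\Sigma,\ 0\le s\le\tau).
\end{equation}
On the other hand,
\[
D\Psi_s(x)v(x)\times v(y)=\bigl(v(x)-v(y)+s\,DX(x)v(x)\bigr)\times v(y)=O(r+s).
\]
So the integrand of $L_s(v,v)$ is $O\bigl((r+s)/(r+s)^2\bigr)=O(1/r)$, uniformly in $s$. As $1/r$ is integrable over $\Sigma\times\Sigma$, dominated convergence applies.

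\medskip
\noindent\underline{Step 3:} \emph{The conclusion of Step 2 holds for every $v\in L^2\VF(\Sigma)$.}

Since $\Sigma$ is of class $C^{1,1}$, we have $|\N(x)-\N(y)|\le Cr$ and $|\N(x)\cdot(x-y)|\le Cr^2$. Let $\xi\in T_x\Sigma$ and $\eta\in T_y\Sigma$ be unit vectors. The three vectors
\[
D\Psi_s(x)\xi,\qquad\eta,\qquad\Psi_s(x)-y
\]
have lengths $O(1)$, $1$, $O(r+s)$, and their components along $\N(x)$ are $O(s)$, $O(r)$, $O(r^2+s)$. Expanding their determinant along these components shows that it is $O\bigl((r+s)^2+s\bigr)$. By \eqref{Ecollar}, the integrand of $L_s(v,w)$ is thus bounded in absolute value by
\begin{equation}\label{Ekernel}
C\,k_s(x,y)\,|v(x)|\,|w(y)|,\qquad k_s(x,y):=\frac1r+\frac{s}{(r+s)^3}.
\end{equation}
Polar coordinates around $x$ and the inequality $\int_0^\infty s\rho(\rho+s)^{-3}d\rho\le\frac12$ give $\int_\Sigma k_s(x,y)\,d\sigma(y)\le C$. As $k_s$ is symmetric, the Cauchy--Schwarz inequality shows that $L_s(v,w)$ converges absolutely and that
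\[
|L_s(v,w)|\le C\|v\|_{L^2}\|w\|_{L^2}\qquad\text{for all }0\le s\le\tau.
\]
The tangential parts of smooth fields on $\R^3$ are Lipschitz and dense in $L^2\VF(\Sigma)$. The uniform bound therefore extends Step 2 to all of $L^2\VF(\Sigma)$.

\medskip
For $v\in L^2\VF_0(\Sigma)$, Steps 1 and 3 give $\Hel(v)=\lim_{s\searrow0}L_s(v,v)=V([v],[v])$.
\end{proof}

\subsection{Proof of Theorem \ref{Tnontrivial}}
We first recall the classical relation
\begin{equation}\label{Eseifert}
V(a,b)-V(b,a)=a\cdot b.
\end{equation}
It suffices to check it for two distinct basis curves $a,b$. Lowering both loops by $\tau$ gives $V(b,a)=\lk(\Psi_{-\tau}\circ a,b)$. The left side of \eqref{Eseifert} is therefore the linking number of $b$ with the boundary of the annulus $\bigcup_{|s|\le\tau}\Psi_s(a)$, oriented so that its normal along $a$ is $X\times\dot a$. The curve $b$ meets this annulus exactly where it crosses $a$, with the sign of $(X\times\dot a)\cdot\dot b=(\dot a\times\dot b)\cdot X$. So \eqref{Eseifert} follows from (F1).

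\begin{proof}[Proof of Theorem \ref{Tnontrivial}]
The Lipschitz fields $u_j:=\Theta_j\times\N$ are divergence-free. Indeed, extend $h\in C^1(\Sigma)$ to a $C^1$-function on $U$. Then Stokes' theorem gives
\[
\int_\Sigma u_j\cdot\nabla_\Sigma h\,d\sigma=\int_\Sigma\curl(h\Theta_j)\cdot\N\,d\sigma=0.
\]
By density the left side vanishes for all $h\in H^1(\Sigma)$.

If $v=\nabla_\Sigma f\times\N$, then $v_j=-\int_\Sigma u_j\cdot\nabla_\Sigma f\,d\sigma=0$ for all $j$. Thus $[v]=0$, and \eqref{Epolar} gives $\Hel_c(v,w)=0$ for all $w\in L^2\VF_0(\Sigma)$.

If $g=0$, then $H_1(\Sigma;\R)=0$, so $\Hel$ vanishes on $L^2\VF_0(\Sigma)$ by Theorem \ref{Tformula}.

Let $g\ge1$. The coordinates of the classes $[u_j]$ form the invertible matrix in (F2). Hence there are linear combinations $v,w$ of the $u_j$ with $[v]=[c_1]$ and $[w]=[c_2]$. By \eqref{Epolar} and \eqref{Eseifert},
\[
\Hel(v+w)-\Hel(v)-\Hel(w)=V(c_1,c_2)+V(c_2,c_1)=2V(c_2,c_1)\pm1.
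\]
This is an odd integer, so one of $v$, $w$, $v+w$ has non-zero helicity.
\end{proof}

\begin{rem}
By \eqref{Eseifert} the form $V$ is not symmetric when $g\ge1$. So $L_s(v,w)$ does not in general tend to $\Hel_c(v,w)$: for divergence-free fields the difference is $\frac12[v]\cdot[w]$. This term comes from the jump of the Biot--Savart field across $\Sigma$. It vanishes for $v=w$, which is why we could avoid the jump relation by taking the limit before polarising.
\end{rem}

\subsection{Proof of Theorem \ref{Tlinking}}
\begin{proof}[Proof of Theorem \ref{Tlinking}]
\underline{Step 1:} \emph{The linking number depends only on homology classes.}

Each field line is a $C^1$-curve and has area zero. By Fubini's theorem the $\sigma$-compact set $\{(x,y)\mid y\in\gamma_x(\R)\}$ is a null set. Fix $(x,y)$ outside it, so that the two field lines are disjoint.

The loop $\sigma^\tau_{x,T}$ has height $\ge0$, the loop $\sigma^{-\tau}_{y,S}$ has height $\le0$, and each meets $\Sigma$ only in its own field line. So the loops are disjoint. Raise the first loop into $\Psi_\tau(\Sigma)$ by replacing each height $s$ by $(1-\theta)s+\theta\tau$, $0\le\theta\le1$. For $\theta>0$ all its heights are positive, so it never meets the second loop. Then raise the second loop into $\Sigma$ in the same way. The linking number has not changed, and so
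\begin{equation}\label{Elink}
\lk\bigl(\sigma^\tau_{x,T},\sigma^{-\tau}_{y,S}\bigr)=V\bigl([\sigma^\tau_{x,T}],[\sigma^{-\tau}_{y,S}]\bigr)\qquad\text{for all }T,S>0.
\end{equation}

\noindent\underline{Step 2:} \emph{Passage to the limit.}

The $i$-th coordinate of $[\sigma^{\pm\tau}_{x,T}]$ is the measurable function
\[
\int_{\sigma^{\pm\tau}_{x,T}}\Theta_i=\int_0^T(v\cdot\Theta_i)(\gamma_x(t))\,dt+O(1).
\]
The error is uniform in $x$ and $T$, because the closing paths have bounded length and lie in a fixed compact subset of $U$. Hence $[\sigma^{\pm\tau}_{x,T}]/T=O(1+1/T)$. By (F3) and Lemma \ref{Lclass}, this quotient converges almost everywhere to a limit $A(x)$, the same for both signs, and $\int_\Sigma A\,d\sigma=[v]$.

By \eqref{Elink}, each $\lambda_{T,S}$ is measurable and bounded by a constant times $(1+1/T)(1+1/S)$, and $\lambda_{T,S}\to\lambda$ almost everywhere. Dominated convergence gives convergence in $L^1$, and hence convergence of the integrals. Finally, by bilinearity and Theorem \ref{Tformula},
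\[
\int_{\Sigma\times\Sigma}V(A(x),A(y))\,d\sigma(x)\,d\sigma(y)=V([v],[v])=\Hel(v).\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{Ctorus}}
\begin{proof}[Proof of Corollary \ref{Ctorus}]
The curve $\sigma_p$ contracts in $\overline\Omega$, which misses $\Psi_\tau(\Sigma)$. So $V(\,\cdot\,,\sigma_p)=0$, and \eqref{Eseifert} gives $V(\sigma_p,\sigma_t)=\varepsilon$. By Theorem \ref{Tformula}, every $v\in L^2\VF_0(\Sigma)$ therefore satisfies
\begin{equation}\label{Etorus}
\Hel(v)=\varepsilon pq+nq^2,\qquad\text{where }[v]=p[\sigma_p]+q[\sigma_t].
\end{equation}
For Lipschitz $v$ the identity $\int_\Sigma A\,d\sigma=[v]$ says that $p=|\Sigma|\overline P(v)$ and $q=|\Sigma|\overline Q(v)$. Lastly, a surface outside $\Omega$ misses $\Psi_{-\tau}(\Sigma)$. If $\sigma_t$ bounds such a surface, then $n=\lk(\sigma_t,\Psi_{-\tau}\circ\sigma_t)=0$.
\end{proof}

\begin{rem}\label{Rcoeff}
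The formula in \cite[Theorem 2.14]{G24} involves a harmonic field $\gamma$ on $\Sigma$ with $\|\gamma\|_{L^2}=1$, and $\tilde\gamma:=\gamma\times\N$. Both are closed and divergence-free. Moreover $\int_{\sigma_p}\gamma=0$, since $\gamma$ differs by a gradient from the restriction of a curl-free field on $\overline\Omega$. With
\[
\alpha:=\int_{\sigma_t}\gamma,\qquad\beta:=\int_{\sigma_p}\tilde\gamma,\qquad\delta:=\int_{\sigma_t}\tilde\gamma,
\]
the two coefficients given there are $\alpha\beta$ and $\alpha^2\Hel(\gamma)+\alpha\delta$. Riemann's bilinear relation for closed fields,
\[
\int_\Sigma(F\times G)\cdot\N\,d\sigma=\varepsilon\Bigl(\int_{\sigma_p}F\int_{\sigma_t}G-\int_{\sigma_t}F\int_{\sigma_p}G\Bigr),
\]
applied to $F=\tilde\gamma$ and $G=\gamma$, gives $\alpha\beta=\varepsilon$. Write $[\gamma]=p[\sigma_p]+q[\sigma_t]$. Then \eqref{Eclass} with $F=\gamma$ and with $F=\tilde\gamma$ gives $q\alpha=1$ and $p\beta+q\delta=0$. Inserting these into \eqref{Etorus} yields $\alpha^2\Hel(\gamma)+\alpha\delta=n$.
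\end{rem}

\end{document}
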